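\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\rca}{\mathrm{RCA}_0}
\newcommand{\wkl}{\mathrm{WKL}_0}
\newcommand{\aca}{\mathrm{ACA}_0}
\newcommand{\pa}{\mathrm{PA}}
\newcommand{\is}[1]{\mathrm{I}\Sigma_{#1}}
\newcommand{\rt}{\mathrm{RT}}
\newcommand{\wo}{\mathrm{WO}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title[The strength of every Ramsey-like theorem]{Measuring the strength of every Ramsey-like theorem against the induction hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

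\begin{document}

\begin{abstract}
A Ramsey-like theorem asserts that every $k$-coloring of $n$-tuples has an infinite set avoiding a given finite list of patterns. We prove that $\rca$ plus any collection of Ramsey-like theorems has exactly the $\Pi^0_2$ consequences of one of $\is1,\is2,\is3,\dots,\pa$. Every case occurs, and for a finite collection an algorithm determines which one holds. In particular, these theories are well-ordered by their $\Pi^0_2$ consequences, in order type $\omega+1$.
\end{abstract}

\maketitle

\section{Introduction}
\begin{quote}
\itshape Tame Ramsey theorems are all alike; every untamed Ramsey theorem is strong in its own way \upshape(after~\cite{Tolstoy}).
\end{quote}

How much induction is hidden in a theorem of infinite combinatorics? For Ramsey's theorem for pairs, Cholak, Jockusch, and Slaman~\cite{CJS} gave $\Sigma^0_2$ induction as an upper bound. Chong, Slaman, and Yang~\cite{CSY} showed that this bound is not attained, and Patey and Yokoyama~\cite{PY} showed that the $\Pi^0_2$ consequences are those of $\is1$. Explicit ordinal bounds followed in~\cite{KY,LP}. Dorais, Hirst, and Shafer~\cite{DHS}, whose paper is our starting point, showed that even the relationships among compactness principles change when $\Sigma^0_2$ induction is withheld. Ramsey's theorem for triples has the full strength of $\pa$, but it has many natural weakenings. Wang~\cite{Wang} and Cholak and Patey~\cite{CP} studied the computational content of thin set theorems, and Miyata and Yokoyama~\cite{MY} derived bounding schemes from thin set theorems with arbitrarily many colors. Patey~\cite{Patey} introduced the class of \emph{Ramsey-like theorems}, which contains Ramsey's theorem, the Erd\H{o}s--Moser theorem, and the thin set theorems with finitely many colors, and he characterized the members that admit cone avoidance.

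We determine the proof-theoretic strength of all Ramsey-like theorems given by finitely many patterns, in every exponent and in every combination. For each $j\geq1$ we define a decidable property called $j$-tameness. Our main result, Theorem~\ref{thm-main}, says that $\rca$ plus a set $\Gamma$ of Ramsey-like theorems has the $\Pi^0_2$ consequences of $\is j$, where $j$ is least such that every member of $\Gamma$ is $j$-tame. If there is no such $j$, then it has the $\Pi^0_2$ consequences of $\pa$. The proof-theoretic ordinal is therefore one of
\[
\omega^\omega,\quad \omega^{\omega^\omega},\quad \omega^{\omega^{\omega^\omega}},\quad\dots,\quad\varepsilon_0,
\]
and never an ordinal in between. The result concerns $\Pi^0_2$ consequences and provable well-orderings. We do not determine the full first-order parts of these theories.

The upper bound comes from a canonical Ramsey theorem for finite sets labeled by ordinals (Section~\ref{sec-upper}). The lower bound comes from showing that the canonical configurations occur in every sufficiently large descending sequence (Section~\ref{sec-lower}). Several ingredients are classical. Ordinal largeness is due to Ketonen and Solovay~\cite{KS}, and partition lemmas with natural sums go back at least to~\cite{BK}. Coloring tuples by positions of first difference is the stepping-up method of~\cite{EHR}, which was iterated along Cantor normal forms in~\cite{LN}. The passage from finite combinatorics to conservation is the density method, as used in~\cite{BW,PY}. The form of our criterion is modeled on Patey's criterion for cone avoidance.

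\section{Background}

We refer to~\cite{HP} for first-order arithmetic and to~\cite{Simpson} for second-order arithmetic. We write $\Nb$ for the numbers of the theory or model under discussion, reserve $\omega$ for the ordinal, and call an object \emph{standard} if it is fixed in the metatheory.

\subsection{Ordinal notations}
Ordinals are notations below $\varepsilon_0$ in Cantor normal form. Put $\omega_0(\alpha)=\alpha$ and $\omega_{j+1}(\alpha)=\omega^{\omega_j(\alpha)}$. We use the following notation.
\begin{itemize}
\item $\alpha(\eta)$ is the coefficient of $\omega^\eta$ in $\alpha$. For $\alpha\neq\beta$, $\delta(\alpha,\beta)$ is the largest $\eta$ with $\alpha(\eta)\neq\beta(\eta)$. If $\alpha>\beta>\gamma$, then $\delta(\alpha,\gamma)=\max\{\delta(\alpha,\beta),\delta(\beta,\gamma)\}$.
\item $\alpha\oplus\beta$ is the natural sum, and $\alpha\otimes p$ is the natural sum of $p$ copies of $\alpha$.
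\item The \emph{norm} $\nm\alpha$ is the largest coefficient occurring hereditarily in $\alpha$, with $\nm0=0$. It is subadditive for $+$ and $\oplus$. There are finitely many ordinals of a given norm below a given ordinal, and they can be listed primitive recursively.
\item A \emph{cell of order $\eta$} is an interval $[\pi,\pi+\omega^\eta)$ where all exponents of $\pi$ are at least $\eta$. Distinct $\alpha$ and $\beta$ share a cell of order $\eta$ exactly when $\delta(\alpha,\beta)<\eta$.
\item If $\alpha=\omega^{\eta_1}+\dots+\omega^{\eta_p}$ with $\eta_1\geq\dots\geq\eta_p$, then the partial sums divide $[0,\alpha)$ into cells of orders $\eta_1,\dots,\eta_p$. These are the \emph{segments} of $\alpha$.
\end{itemize}

Let $\alpha=\gamma+\omega^\eta$ be a limit ordinal with last segment $[\gamma,\alpha)$. If $\eta=\eta'+1$, then put $\alpha[m]=\gamma+\omega^{\eta'}m$ and say that $\alpha$ has \emph{depth} $0$. If $\eta$ is a limit of depth $j$, then put $\alpha[m]=\gamma+\omega^{\eta[m]}$ and say that $\alpha$ has depth $j+1$. Induction on the depth shows that $\alpha[m]\leq\xi<\alpha$ implies $\nm\xi\geq m$, and that an ordinal of depth at least $j$ is at least $\omega_j(\omega)$.

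\subsection{Fragments of arithmetic}
Let $\wo(\alpha)$ say that there is no infinite descending sequence below $\alpha$. The system $\rca$ proves that $\wo$ is preserved by sums and by multiplication on the right by $\omega$. We use two standard theorems.

\begin{Theorem}[see \cite{Sommer,Simpson}]\label{thm-standard}
Let $j\geq1$ be standard.
\begin{itemize}
\item $\rca$ plus $\Sigma^0_j$ induction is conservative over $\is j$ and proves $\wo(\alpha)$ for each standard $\alpha<\omega_j(\omega)$.
\item Each $\Pi^0_2$ theorem of $\is j$ is provable in $\rca+\wo(\alpha)$ for some standard $\alpha<\omega_j(\omega)$.
\item $\rca+\wo(\omega_j(\omega))$ proves the consistency of $\is j$.
\item $\aca$ is conservative over $\pa$. It proves $\wkl$ and Ramsey's theorem for each standard exponent.
\end{itemize}
\end{Theorem}

A proper cut $I$ in a model $M$ of $\is1$ is \emph{semiregular} if $F\cap I$ is bounded in $I$ whenever $F$ is an $M$-finite set with $|F|\in I$.

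\begin{Theorem}[\cite{KP}; see \cite{Simpson}, Section~IX.3]\label{thm-cut}
A semiregular cut, together with the traces on it of the $M$-finite sets, is a model of $\wkl$.
\end{Theorem}

\subsection{Ramsey-like theorems}
Fix standard $n,k\geq1$. A \emph{pattern} is a function $p\colon[s]^n\to k$ with $s\geq n$. Given a $k$-coloring $f$ of the $n$-element subsets of a linear order, a subset $H$ \emph{avoids} $p$ if no increasing map from $s$ to $H$ carries $p$ to $f$.

\begin{Definition}[see \cite{Patey}]
For a standard finite set $V$ of patterns, $\rt^n_k(V)$ is the statement ``for every $f\colon[\Nb]^n\to k$ there is an infinite set avoiding every pattern in $V$.'' A \emph{Ramsey-like theorem} is a true statement of this form.
\end{Definition}

The statement is true exactly when $V$ contains no constant pattern. It then follows from Ramsey's theorem and is provable in $\aca$. Ramsey's theorem itself results from forbidding the non-constant patterns on $n+1$ points. The statement that some infinite set omits a color results from forbidding the surjective patterns on $nk$ points.

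\section{Types of descending sequences}\label{sec-types}

A \emph{labeled tree} is a finite rooted tree $S$, possibly empty, whose nodes carry ordinal labels that strictly decrease away from the root. For an edge $e$, let $\delta(e)$ be $\delta$ of the labels of its endpoints.

\begin{Definition}{\ }
\begin{itemize}
\item The \emph{block} of an edge $e$ is the set of nodes connected to $e$ by edges $e'$ with $\delta(e')\leq\delta(e)$. Its \emph{label} is $\delta(e)$.
\item The \emph{layer order} of a block with label $\eta$ is the linear preorder that compares its nodes by the coefficients of $\omega^\eta$ in their labels.
\item The \emph{derived tree} $DS$ is the set of blocks ordered by reverse inclusion.
\end{itemize}
\end{Definition}

Any two blocks are nested or disjoint, and a proper sub-block has a smaller label. Thus $DS$ is a labeled tree. If $S$ is nonempty, then $DS$ has fewer nodes than $S$. Deleting the edges $e$ with $\delta(e)=\eta$ from a block with label $\eta$ divides it into \emph{components}. Each component is a maximal proper sub-block or a single node.

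Regard a sequence $\alpha_1>\dots>\alpha_n$ as a labeled path $S_0$ on $\{1,\dots,n\}$, and put $S_{i+1}=DS_i$. The \emph{$j$-tower} of the sequence is $(S_0,\dots,S_j)$ with the labels erased. It remembers which nodes of $S_i$ belong to each node of $S_{i+1}$. If $\alpha_1<\omega_j(\omega)$, then the labels of $S_j$ are natural numbers.

\begin{Definition}
Let $j\geq1$.
\begin{itemize}
\item The \emph{$j$-type} of a descending sequence below $\omega_j(\omega)$ consists of its $j$-tower, the layer orders of the blocks belonging to $S_j$, and the linear preorder of $S_j$ by labels.
\item $\Lambda_1$ is the set of ordinals below $\omega^\omega$, and $\Lambda_{j+1}$ is the set of sums of distinct powers $\omega^\eta$ with $\eta\in\Lambda_j$, including the empty sum. The finite sets $\Lambda_j(m,h)$ are defined in the same way, starting from $\Lambda_1(m,h)=\{\sum_{t<h}\omega^tc_t : c_0,\dots,c_{h-1}<m\}$. Sums are always taken in decreasing order of exponents.
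\item $\rt^n_k(V)$ is \emph{$j$-tame} if $\Lambda_j$, listed in decreasing order, avoids $V$ under every $k$-coloring of its $n$-element subsets that depends only on $j$-types.
\end{itemize}
\end{Definition}

There are finitely many $j$-types of each length. All pairs have the same $j$-type, so Ramsey's theorem for pairs is $j$-tame for every $j$. The $1$-type of a sequence amounts to the linear preorder of the numbers $\delta(\alpha_t,\alpha_{t+1})$, so triples from $\Lambda_1$ have three $1$-types. For $j\geq2$, triples from $\Lambda_j$ have two $j$-types. Thus Ramsey's theorem for triples is never tame.

The \emph{level} of a set $\Gamma$ of Ramsey-like theorems is the least $j\geq1$ such that every member of $\Gamma$ is $j$-tame, or $\infty$ if there is no such $j$.

\begin{Theorem}\label{thm-main}
Let $\Gamma$ be a set of Ramsey-like theorems, and let $T$ be $\rca+\Gamma$ or $\wkl+\Gamma$.
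\begin{itemize}
\item[(i)] If $\Gamma$ has level $j<\infty$, then $T$ proves the same $\Pi^0_2$ sentences as $\is j$, and $T\vdash\wo(\alpha)$ if and only if $\alpha<\omega_j(\omega)$.
\item[(ii)] If $\Gamma$ has level $\infty$, then $T$ proves the same $\Pi^0_2$ sentences as $\pa$, and $T\vdash\wo(\alpha)$ for every $\alpha<\varepsilon_0$.
\item[(iii)] The level of a finite $\Gamma$ can be computed from its patterns, and every level is attained by a finite $\Gamma$.
\end{itemize}
\end{Theorem}

The proof is completed in Section~\ref{sec-final}. We begin with two facts about types, both provable in $\is1$.

\begin{Lemma}\label{lem-compress}
Let $s\geq2$, and consider a descending sequence of at most $s$ elements of $\Lambda_j$.
\begin{itemize}
\item[(i)] It can be replaced by a sequence from $\Lambda_j(s,s)$ without changing the $j$-type of any subsequence.
\item[(ii)] If $j,j'\geq s$, then it can be replaced by a sequence from $\Lambda_{j'}$ without changing any tower of any subsequence.
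\item[(iii)] If $1\leq i<j$, then its $i$-tower is the $i$-tower of a sequence from $\Lambda_i$.
\end{itemize}
Consequently, if the patterns in $V$ have at most $s$ points, then $j$-tameness of $\rt^n_k(V)$ is decided by inspecting $\Lambda_j(s,s)$, and the answer is the same for all $j\geq s$.
\end{Lemma}

\begin{proof}
Let $E_0$ be the set of terms, and let $E_{i+1}=\{\delta(\alpha,\beta):\alpha,\beta\in E_i\text{ distinct}\}$. Then $|E_i|\leq\max\{s-i,0\}$, and the tree $S_i$ of any subsequence has its labels in $E_i$. Given an increasing map $g_i$ on $E_i$, define $g_{i-1},\dots,g_0$ by
\[
g_{t-1}(\alpha)=\sum_{\eta\in E_t}\omega^{g_t(\eta)}\alpha(\eta)\qquad(\alpha\in E_{t-1}).
\]
These maps are increasing, and $\delta(g_{t-1}\alpha,g_{t-1}\beta)=g_t(\delta(\alpha,\beta))$. Hence $g_0$ preserves the $i$-tower of each subsequence, together with the layer orders of the blocks in it.

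For (iii), let $g_i$ take values in $\Nb$. For (i), take $i=j$ and let $g_j$ take values below $s$. In defining $g_{j-1}$, also replace each $\alpha(\eta)$ by its rank in $\{\beta(\eta):\beta\in E_{j-1}\}$. For (ii), take $i=s-1$ and let $g_i$ send the element of $E_i$, if any, to $0$. All coefficients used are then $0$ or $1$, so the range of $g_0$ lies in $\Lambda_{j'}$. Finally, $S_j$ is empty for $j\geq s$, so the $j$-type is then just the tower.
\end{proof}

A set of nodes that is closed under meets is itself a labeled tree under the induced order.

\begin{Lemma}\label{lem-restrict}
Suppose that two labelings of a tree $S$ give the same blocks and layer orders, and let $U\subseteq S$ be closed under meets. Then they give the same blocks and layer orders on $U$. Moreover, there is one embedding of $DU$ onto a meet-closed subset of $DS$ that preserves labels for both labelings.
\end{Lemma}

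\begin{proof}
For an edge $e$ of $U$, let $B_e$ be the smallest block of $S$ containing both endpoints. Under either labeling, $\delta(e)$ is the label of $B_e$. The set $U\cap B_e$ is connected in $U$. The edges $e'$ inside it have $B_{e'}\subseteq B_e$, and the edges leaving it have $B_{e'}\supsetneq B_e$. So $U\cap B_e$ is the block of $e$, its layer order is inherited, and $U\cap B_e\mapsto B_e$ is a label-preserving embedding. If $B$ is the smallest block containing two disjoint blocks $B_e$ and $B_{e'}$, then the connected set $U\cap B$ meets two components of $B$. Some edge $e''$ of $U$ therefore has $B_{e''}=B$.
\end{proof}

\section{Tame theorems are conservative}\label{sec-upper}

\begin{Theorem}\label{thm-upper}
If every member of $\Gamma$ is $j$-tame, then $\wkl+\Gamma$ is $\Pi^0_2$-conservative over $\is j$.
\end{Theorem}

We will find a large finite set, labeled by elements of $\Lambda_j$, on which a given coloring depends only on $j$-types. To do this by recursion, we need types relative to an arbitrary bound $\alpha$. The lemmas of this section are proved in $\is1$.

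Let $S$ be a labeled tree with labels below $\alpha$. A \emph{region} of $S$ is a maximal connected set of nodes whose labels lie in one segment of $\alpha$. If that segment has order $\eta$, then the derived tree of the region has labels below $\eta$. By recursion on $|S|$, define $\tp_\alpha(S)$ to consist of
\begin{itemize}
\item the unlabeled tree $S$ and, for each node, the number of the segment containing its label;
\item for each region $C$, lying in a segment of order $\eta$, the layer orders of all blocks of $C$ and $\tp_\eta(DC)$.
\end{itemize}
For sequences of length at most $n$, the number of values of $\tp_\alpha$ is bounded by a primitive recursive function of $\alpha$ and $n$.

For a descending sequence, $\tp_{\omega_j(\omega)}$ consists of the $j$-type and the layer orders of the blocks in $S_1,\dots,S_{j-1}$. Suppose that the sequence is from $\Lambda_j$. The coefficients compared in these layer orders are then $0$ or $1$, so the upper layer of a block is the component of its top node, and the lower layer is the remainder. Thus
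\begin{equation}\label{eq-lean}
\text{for sequences from $\Lambda_j$, the $j$-type determines $\tp_{\omega_j(\omega)}$.}
\end{equation}

Let $\alpha=\gamma+\omega^\eta$ be a limit with last segment $[\gamma,\alpha)$, and let $g\colon m\to M$ be increasing. Define an increasing map $g_\alpha\colon\alpha[m]\to\alpha[M]$, equal to the identity below $\gamma$, by
\begin{align*}
g_\alpha(\gamma+\omega^{\eta'}c+\xi)&=\gamma+\omega^{\eta'}g(c)+\xi &&\text{if $\eta=\eta'+1$ and $\xi<\omega^{\eta'}$},\\
g_\alpha\Bigl(\gamma+\sum_t\omega^{\xi_t}c_t\Bigr)&=\gamma+\sum_t\omega^{g_\eta(\xi_t)}c_t &&\text{if $\eta$ is a limit}.
\end{align*}
Notice that $\nm{g_\alpha(\xi)}\leq\max\{\nm\xi,\nm\alpha,M\}$.

\begin{Lemma}\label{lem-index}
Let $\alpha$ be a limit. To each tree $S$ with labels below $\alpha$ one can attach a set $I_\alpha(S)$ of at most $|S|$ numbers so that the following hold.
\begin{itemize}
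\item[(i)] $\tp_\alpha(S)$ determines $|I_\alpha(S)|$.
\item[(ii)] If the labels are below $\alpha[M]$, then $I_\alpha(S)\subseteq M$, and $\tp_\alpha(S)$ and $I_\alpha(S)$ together determine $\tp_{\alpha[M]}(S)$.
\item[(iii)] If the labels are below $\alpha[m]$ and $g\colon m\to M$ is increasing, then $\tp_\alpha(g_\alpha S)=\tp_\alpha(S)$ and $I_\alpha(g_\alpha S)=g[I_\alpha(S)]$.
\end{itemize}
\end{Lemma}

\begin{proof}
We use induction on $|S|$. Write $\alpha=\gamma+\omega^\eta$ as above, and let $C$ be the set of nodes with labels at least $\gamma$. The nodes outside $C$ contribute the same data to all the types in question. If $C$ is empty, put $I_\alpha(S)=\emptyset$. Otherwise $C$ is a single region.

If $\eta$ is a limit, put $I_\alpha(S)=I_\eta(DC)$. The type $\tp_{\alpha[M]}(S)$ is obtained from $\tp_\alpha(S)$ by replacing $\tp_\eta(DC)$ with $\tp_{\eta[M]}(DC)$. Also, $D(g_\alpha C)=g_\eta(DC)$, with the same layer orders. All three items follow by induction.

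If $\eta=\eta'+1$, let $I_\alpha(S)$ be the set of coefficients of $\omega^{\eta'}$ in the labels of $C$. The map $g_\alpha$ changes neither the values $\delta(e)$ nor the layer orders in $C$, which gives (iii). We have $|I_\alpha(S)|>1$ exactly when the root of $DC$ has label $\eta'$. The type $\tp_\eta(DC)$ records whether this is so, because $\{\eta'\}$ is the last segment of $\eta$.

If it is not so, then $C$ is still a region for $\alpha[M]$, its segment is given by $I_\alpha(S)$, and $\tp_{\eta'}(DC)=\tp_\eta(DC)$. If it is so, then the layer order of $C$ gives $|I_\alpha(S)|$. Together with $I_\alpha(S)$, it gives the segment of $\alpha[M]$ containing each label. The new regions are the components of $C$. Their nonempty derived trees are the trees left when the root of $DC$ is deleted, and $\tp_{\eta'}$ of each of these is part of $\tp_\eta(DC)$. This proves (i) and (ii).
\end{proof}

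Fix $n$ and a primitive recursive function $G$. An \emph{$(\alpha,b)$-run} is a finite set $Y\subseteq\Nb$ with a strictly decreasing map $\lambda\colon Y\to\alpha$ such that every $\xi<\alpha$ outside the range of $\lambda$ satisfies
\[
\nm\xi>b\qquad\text{and}\qquad\nm\xi>G(y)\text{ for all $y\in Y$ with $\lambda(y)>\xi$}.
\]
Write $A\to(\alpha,b,c)$ if for every $f\colon[A]^{\leq n}\to c$ there is an $(\alpha,b)$-run $(Y,\lambda)$ with $Y\subseteq A$ on which $f(\vec y)$ depends only on $\tp_\alpha(\lambda\vec y)$. This relation is preserved by enlarging $A$, and it always holds for $\alpha=0$.

\begin{Lemma}\label{lem-canon}{\ }
\begin{itemize}
\item[(i)] If $x$ is less than every element of $A$ and $A\to(\alpha,\max\{b,G(x)\},c^2)$, then $\{x\}\cup A\to(\alpha+1,b,c)$.
\item[(ii)] If $\alpha$ is a limit, then there is an $M$, primitive recursive in $\alpha$, $b$, and $c$, such that $A\to(\alpha[M],\max\{b,\nm\alpha,M\},c)$ implies $A\to(\alpha,b,c)$.
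\end{itemize}
\end{Lemma}

\begin{proof}
For (i), color $s\in[A]^{\leq n}$ by the pair $(f(s),f(\{x\}\cup s))$, taking the second entry to be $0$ when $|s|=n$. Take a run for this coloring and add $x$ with label $\alpha$. The $(\alpha+1)$-type of a sequence tells whether it begins with $\alpha$ and gives the $\alpha$-type of its terms below $\alpha$. Hence it determines the color.

For (ii), let $m=b+1$, and let $q$ bound the number of $\alpha$-types of sequences of length at most $n$. By the finite Ramsey theorem, choose $M$ so that every coloring of $[M]^{\leq n}$ with $(c+1)^q$ colors has an $m$-element set on which the color depends only on the size. Given $f$, take a run $(Y,\lambda)$ as in the hypothesis. By Lemma~\ref{lem-index}(ii), $f(\vec y)$ depends only on $\tp_\alpha(\lambda\vec y)$ and $I_\alpha(\lambda\vec y)$. Thus each $I\in[M]^{\leq n}$ determines a partial function from $\alpha$-types to $c$. Let $g\colon m\to M$ enumerate a set on which this function depends only on $|I|$.

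Let $Y'$ be the set of $y\in Y$ with $\lambda(y)$ in the range of $g_\alpha$, and let $\lambda'=g_\alpha^{-1}\circ\lambda$. Suppose that two tuples from $Y'$ have the same $\alpha$-type under $\lambda'$. By Lemma~\ref{lem-index}, they have the same $\alpha$-type under $\lambda$, and their sets $I_\alpha$ under $\lambda$ are subsets of the range of $g$ of the same size. So they have the same color.

It remains to check that $(Y',\lambda')$ is an $(\alpha,b)$-run. Let $\xi<\alpha$ be omitted by $\lambda'$. If $\xi\geq\alpha[m]$, then $\nm\xi>b$, and no value of $\lambda'$ exceeds $\xi$. If $\xi<\alpha[m]$, then $\lambda$ omits $g_\alpha(\xi)$. So $\nm{g_\alpha(\xi)}>\max\{b,\nm\alpha,M\}$, and hence $\nm\xi\geq\nm{g_\alpha(\xi)}$. The required inequalities for $\xi$ now follow from those for $g_\alpha(\xi)$.
\end{proof}

A \emph{clock} for a property of finite sets is a primitive recursive map $\rho$ from finite sets to ordinals for which $\is1$ proves the following.
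\begin{itemize}
\item If $x$ exceeds every element of $A$, then $\rho(A\cup\{x\})<\rho(A)$ or both are $0$.
\item If $\rho(A)=0$, then $A$ has the property.
\end{itemize}
Its \emph{length} is $\rho(\emptyset)$. The natural sum of finitely many clocks is a clock for the conjunction of their properties.

Lemma~\ref{lem-canon} gives a clock of length $\alpha$ for $A\to(\alpha,b,c)$, uniformly in $b$ and $c$. Start in the state $(\alpha,b,c)$ and read $A$ in increasing order. On reading $x$, pass to the state in (i) if the current ordinal is a successor. If it is a limit, discard $x$ and pass to the state in (ii). The value of the clock is the ordinal in the final state.

Now let $\Gamma$ be a finite set of $j$-tame theorems. A finite set is \emph{$0$-dense} if it is nonempty. A nonempty finite set $A$ is \emph{$(d+1)$-dense} if
\begin{itemize}
\item[(a)] for each $\rt^n_k(V)\in\Gamma$ and each $f\colon[A]^n\to k$, some $d$-dense subset of $A$ avoids $V$; and
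\item[(b)] every function from $A$ to $\{0,\dots,\min A\}$ is constant on some $d$-dense subset of $A\setminus\{\min A\}$.
\end{itemize}

\begin{Lemma}\label{lem-dense}
For each standard $d$, there is a clock for $d$-density of length less than $\omega_j(\omega)$.
\end{Lemma}

\begin{proof}
The case $d=0$ is trivial. Let $\rho$ be such a clock for $d$.

We may assume that $\rho$ takes values in $\Lambda_j$. Indeed, there is an increasing primitive recursive map $\iota_j\colon\omega_j(\omega)\to\Lambda_j$ with $\iota_j(0)=0$. Let $\iota_1$ be the identity, and let $\iota_{j+1}(\alpha)$ be the sum of the powers $\omega^{\iota_j(\omega\eta+t)}$ over all pairs $(\eta,t)$ with $t<\alpha(\eta)$.

Choose a standard $N$ with $\rho(\emptyset)<\omega_j(N)$. Put $b=\nm{\rho(\emptyset)}$ and $G(y)=\max\{\nm{\rho(F)}:F\subseteq[0,y]\}$. Every $(\alpha,b)$-run with $\alpha\geq\omega_j(N)$ has a $d$-dense subset whose labels lie in $\Lambda_j$. To see this, choose $y_0$ with label $\rho(\emptyset)$. Given $y_0,\dots,y_t$, stop if $\rho(\{y_0,\dots,y_t\})=0$. Otherwise this ordinal is less than $\lambda(y_t)$ and has norm at most $G(y_t)$, so it is the label of some $y_{t+1}>y_t$. The process stops because the run is finite.

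Suppose that $A\to(\omega_j(\omega),b,k)$ with exponent $n$. By \eqref{eq-lean}, each $f\colon[A]^n\to k$ then depends only on $j$-types on some $d$-dense set labeled from $\Lambda_j$. This set avoids $V$ by $j$-tameness, which is provable in $\is1$ by Lemma~\ref{lem-compress}(i). So (a) holds for $\rt^n_k(V)$. Since $b$ and $k$ are standard, one application of Lemma~\ref{lem-canon}(ii) replaces $\omega_j(\omega)$ by $\omega_j(M)$ with $M$ standard. This gives a clock of length $\omega_j(M)$ for this instance of (a).

All one-term sequences have the same $\omega_j(N)$-type. Thus (b) follows from the relation $A\setminus\{\min A\}\to(\omega_j(N),b,\min A+1)$, which has a clock of length $\omega_j(N)+1$. The natural sum of these finitely many clocks is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
We may assume that $\Gamma$ is finite. Suppose that $\is j\nvdash\forall x\exists y\,\varphi(x,y)$, where $\varphi$ is bounded. Take a countable non-standard model $M$ of $\is j$ and an $a\in M$ with $M\models\forall y\,\neg\varphi(a,y)$. By Lemma~\ref{lem-dense} and Theorem~\ref{thm-standard}, $M$ contains a $d$-dense set above $a$ for every standard $d$. By overspill, it contains a $d$-dense set $A_0$ above $a$ with $d$ non-standard.

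Build $A_0\supseteq A_1\supseteq\cdots$, with $A_s$ being $(d-s)$-dense. At even steps, apply (a), in such a way that every $M$-finite coloring for every member of $\Gamma$ is treated. At odd steps, consider an $M$-finite set $F$, in such a way that each is considered infinitely often. If $|F|\leq\min A_s$, then apply (b) to $x\mapsto|F\cap[0,x]|$, so that $F$ misses $(\min A_{s+1},\max A_{s+1}]$. Otherwise apply (b) to a constant function.

The numbers $\min A_s$ are cofinal in a semiregular cut $I$ containing $a$, and each $A_s\cap I$ is unbounded in $I$. By Theorem~\ref{thm-cut}, $I$ with its coded sets satisfies $\wkl+\Gamma+\forall y\,\neg\varphi(a,y)$.
\end{proof}

\section{Theorems that are not tame prove well-orderings}\label{sec-lower}

The absence of intermediate ordinals comes from the following theorem, which applies to every ordinal of the appropriate depth.

\begin{Theorem}\label{thm-lower}
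Let $\alpha<\varepsilon_0$ be a standard limit ordinal of depth $j\geq1$, and let $\Ps$ be a Ramsey-like theorem that is not $j$-tame. Then there is a standard $\alpha'<\alpha$ such that $\rca+\Ps+\wo(\alpha')\vdash\wo(\alpha)$.
\end{Theorem}

We will find the types of $\Lambda_j(m,h)$ inside any infinite descending sequence below $\alpha$. The derived tree of a path need not be a path, so we work with trees throughout.

In this section, a \emph{tree} has labeled \emph{nodes}, each with at least one child, and unlabeled \emph{leaves}. Both are called \emph{vertices}. The label of a node $u$ is $\mu(u)$, and a \emph{branch} runs from the root to a leaf. A vertex counts among its own descendants. A set of vertices is \emph{closed} if it contains the ancestors of its members. We argue in $\rca$. All trees are finite, and all inductions are on $\Pi^0_1$ statements.

\subsection{Large trees}
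A \emph{weight} is a function $W$ from ordinals to numbers with $W(\xi)>\nm\xi$. Fix a weight and a tree. For a set of labels $I$, a closed set $E$, and $c\geq1$, define a closed set $L_I^{\theta,c}(E)$ as follows. Put $L_I^{0,c}(E)=E$. For $\theta>0$, put $v\in L_I^{\theta,c}(E)$ if $v$ has a descendant node $u$, called a \emph{witness}, such that $\mu(u)\in I$ and, with $c'=cW(\mu(u))$,
\[
\text{every child of $u$ is in $L_I^{\xi,c'}(E)$ for every $\xi<\theta$ with $\nm\xi\leq c'$.}
\]
This set is contained in $E$. It grows with $I$ and $E$, and it shrinks as $\theta$ and $c$ grow. Whether $v$ belongs to it depends only on the subtree at $v$. The tree is \emph{$(\theta,c)$-large} if its root is in $L_I^{\theta,c}(E)$ when $I$ contains all labels and $E$ contains all vertices.

\begin{Lemma}\label{lem-basic}{\ }
\begin{itemize}
\item[(i)] If $d\geq c$, then $L_I^{\sigma+\theta,\,d+\nm\sigma}(E)\subseteq L_I^{\theta,d}(L_I^{\sigma,c}(E))$.
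\item[(ii)] If $c\geq\nm\theta$ and $d\geq\nm\sigma$, then
\begin{align*}
L_I^{\theta\oplus\sigma,\,c+d}(E\cup F)&\subseteq L_I^{\theta,c}(E)\cup L_I^{\sigma,d}(F),\\
L_{I\cup J}^{\theta\oplus\sigma,\,c+d}(E)&\subseteq L_I^{\theta,c}(E)\cup L_J^{\sigma,d}(E).
\end{align*}
\item[(iii)] If $J$ is a cell of order $\gamma$, then $L_J^{\omega^\gamma+1,c}(E)=\emptyset$.
\end{itemize}
\end{Lemma}

\begin{proof}
In each case, take $v$ in the left side and use induction on the height of the subtree at $v$. When there is a witness $u$, write $w=W(\mu(u))$.

Item (i) is clear for $\theta=0$. Otherwise, let $\xi<\theta$ have norm at most $dw$. Then $\nm{\sigma+\xi}\leq dw+\nm\sigma\leq(d+\nm\sigma)w$. So the children of $u$ are in $L_I^{\sigma+\xi,\,dw+\nm\sigma}(E)$, and the induction hypothesis applies to them.

For the first inclusion in (ii), suppose that $v\notin L_I^{\sigma,d}(F)$. Then $v\in E$, since otherwise $E\cup F$ and $F$ agree on the descendants of $v$. This settles the case $\theta=0$. If $\theta>0$, let $\xi<\theta$ have norm at most $cw$. The children of $u$ are in $L_I^{\xi\oplus\sigma,\,cw+d}(E\cup F)$ and not in $L_I^{\sigma,d}(F)$. By induction they are in $L_I^{\xi,cw}(E)$, so $v\in L_I^{\theta,c}(E)$. The second inclusion is clear if $\theta$ or $\sigma$ is $0$. Otherwise assume by symmetry that $\mu(u)\in I$, and argue in the same way.

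For (iii), let $\pi=\min J$. We show that if every label in $J$ on a descendant of $v$ is less than $\pi+\theta$, then $v\notin L_J^{\theta+1,c}(E)$. A witness would have label $\pi+\xi$ with $\xi<\theta$ and $\nm{\xi+1}\leq w$. Its children would be in $L_J^{\xi+1,cw}(E)$, contrary to the induction hypothesis.
\end{proof}

Iterating (ii) gives two pigeonhole principles. If $c\geq\nm\theta$, then we may pass from the parameters $(\theta\otimes p,pc)$ to $(\theta,c)$ while replacing a union of $p$ closed sets, or of $p$ sets of labels, by one of its members.

\begin{Lemma}\label{lem-layers}
Let $I$ be the union of intervals $I_1<\dots<I_p$. Let $\theta>0$, $m\geq1$, and $c\geq\nm\theta,\nm\varphi$. Suppose that $L_{I_i}^{\varphi,c}(E)=\emptyset$ for every $i$. Put
\[
\sigma=(\varphi\otimes(m-1))\oplus(\theta\otimes mp^m).
\]
Then $\nm\sigma\leq(4p)^mc$, and
\[
L_I^{\sigma,\,(4p)^mc}(E)\subseteq\bigcup_{i_1>\dots>i_m}L_{I_{i_1}}^{\theta,c}\cdots L_{I_{i_m}}^{\theta,c}(E).
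\]
\end{Lemma}

\begin{proof}
Put $\sigma_1=\theta\otimes p^m$, $\sigma_{t+1}=\sigma_t\oplus\varphi\oplus\sigma_1$, and $c_t=4^{t-1}p^mc$. Then $\sigma_m=\sigma$ and $\nm{\sigma_t}\leq c_t$. Let $J_q=I_1\cup\dots\cup I_q$. We show by induction on $t\leq m$ that $L_{J_q}^{\sigma_t,c_t}(E)$ is covered by the $t$-fold compositions with $q\geq i_1>\dots>i_t$.

The case $t=1$ is the pigeonhole principle for labels. For $t+1$, use Lemma~\ref{lem-basic}(i) and then the same principle. A vertex of $L_{J_q}^{\sigma_{t+1},c_{t+1}}(E)$ lies in
\[
L_{I_i}^{\theta\otimes p^{m-1},\,p^{m-1}c}\bigl(L_{J_q}^{\sigma_t\oplus\varphi,\,c_t+c}(E)\bigr)
\]
for some $i\leq q$. The inner set matters only at children of nodes with labels in $I_i$. There $J_q$ may be replaced by $J_{i-1}\cup I_i$, because labels decrease. By Lemma~\ref{lem-basic}(ii) and the hypothesis on $\varphi$, the inner set may then be replaced by $L_{J_{i-1}}^{\sigma_t,c_t}(E)$. By induction, this is covered by at most $p^{m-1}$ compositions with indices less than $i$. The pigeonhole principle for closed sets finishes the proof.
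\end{proof}

\begin{Lemma}\label{lem-split}
For every ordinal $\gamma$ and weight $W'$, there is a weight $W$ for which the following holds. Let $\theta\geq\omega^{\gamma+1}$ be a power of $\omega$, let $c\geq\nm\theta$, let $J$ be a cell of order $\gamma+\xi$, and let $v\in L_J^{\theta\omega(1+\xi),\,c}(E)$. Then there are an $\eta>\gamma$ and cells $I>I'$ contained in $J$ such that
\begin{itemize}
\item $I$ and $I'$ lie in different cells of order $\eta$ and in the same cell of order $\eta+1$;
\item some proper descendant of $v$ is in $L_I^{\theta,cW'(\eta)}L_{I'}^{\theta,cW'(\eta)}(E)$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $K(\tau)$ be the maximum of $\nm\tau+2$ and the values of $W'$ at the exponents of $\tau$. Put $W(\tau)=(4q+4)^2K(\tau)$, where $q$ is the number of segments of $\tau$.

We use induction on the height of the subtree at $v$. By Lemma~\ref{lem-basic}(iii), $\xi>0$. Let $u$ be a witness, and let $v'$ be a child of $u$. The part of $J$ below $\mu(u)$ is a union of segments $I_1<\dots<I_p$ of $\mu(u)$. Let $\zeta<\xi$ be least such that their orders are at most $\gamma+\zeta$. Put $\varphi=\theta\omega(1+\zeta)$ and $d=cK(\mu(u))$. Then $\nm\varphi\leq\nm\theta+\nm{\mu(u)}+1\leq d$.

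If $v'\in L_{I_i}^{\varphi,d}(E)$ for some $i$, then $I_i$ has order greater than $\gamma$, and the induction hypothesis applies to $v'$ and $I_i$. Otherwise apply Lemma~\ref{lem-layers}, with $m=2$, to the subtree at $v'$. Here
\[
\sigma=\varphi+\theta\cdot2p^2<\theta\omega(1+\xi)\qquad\text{and}\qquad\nm\sigma\leq(4p)^2d\leq cW(\mu(u)),
\]
so $v'\in L_J^{\sigma,(4p)^2d}(E)$. We obtain segments $I>I'$ with $v'\in L_I^{\theta,d}L_{I'}^{\theta,d}(E)$. Let $\eta$ be the order of $I'$. It is an exponent of $\mu(u)$, so $d\geq cW'(\eta)$, and it exceeds $\gamma$ by Lemma~\ref{lem-basic}(iii). The first item holds because all segments above $I'$ have order at most $\eta$.
\end{proof}

\subsection{Passing to the derived tree}
A \emph{piece from $v$ to $E$} is defined recursively. It is either a descendant of $v$ in $E$, regarded as a leaf, or a descendant node $u$ of $v$ together with a piece from each child of $u$ to $E$. A piece is a tree, and a piece of a piece is a piece. A piece of a path is a subsequence followed by a leaf. When $E$ is not specified, we may push the leaves of a piece down to leaves of the ambient tree.

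For a tree $P$ with at least one node, let $D^+P$ be the derived tree of its set of nodes, with each node of $P$ attached as a leaf to the smallest block containing it. The children of a block thus correspond to its components. If $P$ has one node, then $D^+P$ is a single leaf.

Call $P$ \emph{$m$-layered} if for every block $B$, with label $\eta$ say, there are $m$ numbers such that, along every branch meeting $B$, the coefficient of $\omega^\eta$ takes exactly these values on $B$. A \emph{pruning} of a tree is the union of a nonempty set of its branches.

\begin{Lemma}\label{lem-derive}
Let $A\geq1$, let $\gamma$ be an ordinal, and let $a'<\omega^A$. There is an $a<\omega^{\gamma+\omega^A}$ with the following property. For all $W'$ and $c'$ there are $W$ and $c$ such that every tree that is $(a,c)$-large for $W$, and has its labels in one cell of order at most $\gamma+\omega^A$, has a $2$-layered piece $P$ such that $D^+P$ is $(a',c')$-large for $W'$ and has labels greater than $\gamma$.
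\end{Lemma}

\begin{proof}
Put $\kappa=1+A$ and $\Theta(x)=\omega^{\gamma+1+\kappa x}$. If $\ell$ is the leading exponent of $\kappa$, then $\ell<\omega^\ell\leq A$, so $\kappa\omega^A=\omega^{\ell+A}=\omega^A$. Therefore $a=\Theta(a'+1)$ is less than $\omega^{\gamma+\omega^A}$. Choose $C$ with $\nm{\Theta(x)}\leq C\max\{1,\nm x\}$ for all $x$, and take $W$ from Lemma~\ref{lem-split}.

It suffices to prove the following by induction on the height of the subtree at $v$. Let $J$ be a cell of order at most $\gamma+\omega^A$, let $d\geq\max\{1,\nm x\}$, and let $v\in L_J^{\Theta(x+1),Cd}(E)$. Then there is a $2$-layered piece $P$ from $v$ to $E$, with labels in $J$, such that $D^+P$ is $(x,d)$-large for $W'$ and has labels greater than $\gamma$.

If $x=0$, take a witness and its children. Suppose that $x>0$. The order of $J$ is $\gamma+\xi$ for some $\xi\leq\omega^A$, and $\Theta(x)\omega(1+\xi)\leq\Theta(x+1)$. Apply Lemma~\ref{lem-split} with $\theta=\Theta(x)$ to obtain $\eta$, $I$, and $I'$. Let $d'=dW'(\eta)$, and let $x'$ be the largest ordinal below $x$ of norm at most $d'$. As $x'+1\leq x$, a proper descendant of $v$ lies in
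\[
L_I^{\Theta(x'+1),Cd'}(F),\qquad\text{where } F=L_{I'}^{\Theta(x'+1),Cd'}(E).
\]
By induction, take a piece to $F$ with labels in $I$. At each of its leaves attach a piece to $E$ with labels in $I'$, also given by induction. The nodes of the resulting piece $P$ form a block with label $\eta$ and two layers, whose components are the chosen pieces. The root of $D^+P$ is then a witness to $(x,d)$-largeness.
\end{proof}

\begin{Lemma}\label{lem-lift}
If $P$ is $2$-layered and $Q$ is a piece of $D^+P$, then $P$ has a $2$-layered piece $P'$ such that $D^+P'$ is isomorphic, with its labels, to a pruning of $Q$.
\end{Lemma}

\begin{proof}
We use induction on $Q$. If $Q$ is a leaf, then take a piece with one node. Otherwise the root of $Q$ is a block $B$, and $Q$ contains a piece of $D^+C$ for each component $C$ of $B$. Here we regard $C$ as a tree whose leaves are the children of its nodes that lie outside it. By induction, choose a corresponding piece $P'_C$ of each $C$, ending in leaves of $C$. Each leaf of the upper component is the root of a lower component, since $P$ is $2$-layered. Start with the piece chosen for the upper component, and at each of its leaves attach the piece chosen for the lower component rooted there.
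\end{proof}

\subsection{Finding the types}
Fix a standard $\alpha$ of depth $j\geq1$ and standard $m,h\geq2$. Put $\alpha_0=\alpha$, and for $i\leq j$ write $\alpha_i=\gamma_i+\omega^{\alpha_{i+1}}$, where $[\gamma_i,\alpha_i)$ is the last segment. Then $\alpha_{j+1}=b+1$ for some ordinal $b$. Put $\beta=\omega^b$, so that $\alpha_j=\gamma_j+\beta\omega$.

For $N\geq1$, let $K_i=[\gamma_i,\alpha_i[N])$. If $i<j$, then $K_i$ is a cell of order $\alpha_{i+1}[N]$. The interval $K_j$ is a union of $N$ cells of order $b$.

Define \emph{$i$-regular} trees by downward recursion on $i\leq j$.
\begin{itemize}
\item Suppose that $b>0$. A tree is $j$-regular if there are $e_1>\dots>e_h$ such that every branch consists of $h$ consecutive groups of $m-1$ nodes, and the coefficient of $\beta$ is $e_t$ throughout the $t$th group. For $i<j$, $P$ is $i$-regular if it is $2$-layered and $D^+P$ is $(i+1)$-regular.
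\item Suppose that $b=0$. A tree is $j$-regular if all branches carry the same $h$ labels $\gamma_j+e_1>\dots>\gamma_j+e_h$, where the $e_t$ are numbers. The recursion is as before, except that a $(j-1)$-regular tree is to be $m$-layered instead of $2$-layered.
\end{itemize}
A pruning of an $i$-regular tree is $i$-regular. Indeed, if $P'$ is a pruning of a layered tree $P$, then each block of $P$ that meets $P'$ restricts to a block with the same label and the same layers. So $D^+P'$ is a pruning of $D^+P$, and downward induction applies.

\begin{Lemma}\label{lem-regular}
Let $i\leq j$ if $b>0$, and let $i<j$ if $b=0$. There is a standard $a_i<\omega^{\alpha_{i+1}}$ for which $\rca$ proves the following. For every $N\geq1$ there are $W$ and $c$ such that every $(a_i,c)$-large tree with labels in $K_i$ has an $i$-regular piece.
\end{Lemma}

\begin{proof}
We use downward induction on $i$. For the step from $i+1$ to $i$, apply Lemma~\ref{lem-derive} with $\gamma=\gamma_{i+1}$, $A=\alpha_{i+2}$, and $a'=a_{i+1}$. The resulting tree $D^+P$ has labels in $K_{i+1}$, so it has an $(i+1)$-regular piece. Lemma~\ref{lem-lift} turns this into an $i$-regular piece of $P$. It remains to start the induction.

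\emph{Case 1: $b>0$ and $i=j$.} Apply Lemma~\ref{lem-layers} to the $N$ cells that form $K_j$, with $h$ layers, $\varphi=\beta+1$, and $\theta=m-1$. Its hypothesis holds by Lemma~\ref{lem-basic}(iii). The ordinal $\sigma$ is less than $\beta h$, whatever $N$ is. A vertex in $L_I^{m-1,c}(E)$, where $c\geq m-1$, has a piece to $E$ with labels in $I$ and with $m-1$ nodes on every branch. So $a_j=\beta h$ works.

\emph{Case 2: $b=0$ and $i=j-1$.} Write $\gamma=\gamma_j$, so that $K_{j-1}$ is a cell of order $\gamma+N$. All cells below are contained in $K_{j-1}$. Put
\[
q=N^h,\quad r=mq,\quad R=q^r,\quad W(\tau)=(4\nm\tau+4)^r,\quad\theta_t=\omega^{\gamma+1+2t}.
\]
For a decreasing sequence $\vec e$ of $t$ numbers below $N$, let $Q_J^{\vec e}(E)$ be the set of vertices having an $m$-layered piece $P$ to $E$, with labels in $J$, such that every branch of $D^+P$ carries the labels $\gamma+e_1,\dots,\gamma+e_t$. This is a closed subset of $E$, and it grows with $E$. We find numbers $c_t$, for $t\leq h$, such that
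\begin{equation}\label{eq-goal}
L_J^{\theta_t,c_t}(E)\subseteq\bigcup_{|\vec e|=t}Q_J^{\vec e}(E)\quad\text{for all cells $J$ and closed sets $E$.}
\end{equation}
Then $a_{j-1}=\theta_h$ works. Take $c_0=1$. Given $c_t$, let $c=c_{t+1}$ be at least $Rc_t$, $R\nm{\theta_{t+1}}$, and $r^N$. We may assume that $c_t\geq\nm{\theta_t}$ by enlarging it first.

\begin{Claim}
If $J$ has order $\gamma+\xi$ and $v\in L_J^{\theta_t\omega r^\xi,\,c}(E)$, then there are an $e<\xi$ and cells $I_1>\dots>I_r$ of order $\gamma+e$, all in one subcell of $J$ of order $\gamma+e+1$, such that $v\in L_{I_1}^{\theta_tR,c}\cdots L_{I_r}^{\theta_tR,c}(E)$.
\end{Claim}

\begin{proof}[Proof of Claim]
We use induction on $\xi\leq N$. The case $\xi=0$ is excluded by Lemma~\ref{lem-basic}(iii). Let $u$ be a witness with a child $v'$, and put $\varphi=\theta_t\omega r^{\xi-1}$. The part of $J$ below $\mu(u)$ is covered by $p\leq\nm{\mu(u)}+1$ cells of order $\gamma+(\xi-1)$. If $v'\in L_I^{\varphi,c}(E)$ for one of these cells $I$, then use the induction hypothesis. Otherwise apply Lemma~\ref{lem-layers} at $v'$, with $r$ layers and $\theta=\theta_tR$. This is possible because $\sigma<\varphi r$ and $(4p)^rc\leq cW(\mu(u))$.
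\end{proof}

The claim applies to every $v\in L_J^{\theta_{t+1},c}(E)$. Work through the resulting composition from the inside out, alternating \eqref{eq-goal} with the pigeonhole principle for at most $R$ closed sets. This gives
\[
v\in Q_{I_1}^{\vec e_1}\cdots Q_{I_r}^{\vec e_r}(E)
\]
for some sequences $\vec e_1,\dots,\vec e_r$ of length $t$. Some $m$ of these sequences are equal, say to $\vec e$. We may delete the other operators, since each operator is monotone and shrinks its argument. Gluing the pieces supplied by the remaining $m$ operators shows that $v\in Q_J^{(e,\vec e)}(E)$. This proves \eqref{eq-goal} for $t+1$.
\end{proof}

Define the \emph{trace} of a descending sequence to consist of its $j$-tower, the layer orders of the blocks in $S_j$, and the preorder of $S_j$ by the coefficient of $\beta$. There are finitely many traces of each length.

\begin{Lemma}\label{lem-copy}
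There is a standard function $\Phi$ from traces of length $n$ to $j$-types with the following property. Every $0$-regular path contains an order-isomorphic copy of $\Lambda_j(m,h)$ in which $\Phi$ sends the trace of any $n$ elements to the $j$-type of the corresponding elements of $\Lambda_j(m,h)$.
\end{Lemma}

\begin{proof}
Suppose that $P$ is $r$-layered and that every branch of $D^+P$ has $d$ nodes. Then every branch of $P$ has $r^d$ nodes. Given $\eta_1>\dots>\eta_d$, relabel each branch of $P$ with the sums $\sum_t\omega^{\eta_t}c_t$, where $c_t<r$, in decreasing order. This leaves the blocks and layer orders unchanged, and it puts the labels $\eta_1,\dots,\eta_d$ on each branch of $D^+P$. These assertions follow by induction on $d$, because each branch passes through $r$ components of the largest block, and each component receives labels with one value of $c_1$.

Now let $P$ be a $0$-regular path, and apply this observation to $P$ and its successive derived trees. It shows that $P$ can be relabeled by the elements of
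\[
Z=\Lambda_j(m,h)\ \text{ if $b=0$},\qquad Z=\Lambda_j(2,h(m-1))\ \text{ if $b>0$},
\]
without changing its $j$-tower or the layer orders of the blocks in it. By $j$ applications of Lemma~\ref{lem-restrict}, the same is true of every subsequence. If $b=0$, then comparing old coefficients of $\beta$ on $S_j$ is the same as comparing new labels. So the old trace is the new $j$-type, and we are done.

Suppose that $b>0$. If a node of $S_j$ has new label $z$, then call $\lfloor z/(m-1)\rfloor$ its \emph{class}. The old trace gives the $j$-tower under the new labels and the preorder of $S_j$ by class. Embed $\Lambda_1(m,h)$ into $\Lambda_1(2,h(m-1))$ by
\[
\sum_{t<h}\omega^tc_t\longmapsto\sum_{t<h}\ \sum_{1\leq s\leq c_t}\omega^{(m-1)(t+1)-s}.
\]
Applying this map to exponents $j-1$ times gives an increasing map from $\Lambda_j(m,h)$ into $Z$ that preserves $(j-1)$-towers. We must recover the $j$-type of a sequence from the $j$-tower and the class preorder of its image.

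Consider an edge $e$ of $S_{j-1}$ with $\delta(e)=t$ whose lower endpoint has coefficient $c$ at $\omega^t$. In the image, $\delta(e)$ becomes $(m-1)(t+1)-c-1$, which has class $t$. So the original blocks are exactly those blocks of the image that are maximal within their class, and their labels are their classes. Let $B$ be an original block with label $t$. The blocks of class $t$ inside $B$ are the sets of nodes of $B$ whose coefficient at $\omega^t$ is at least $c$, where $c$ ranges over the non-maximal coefficients occurring in $B$. The top layer of $B$ consists of its top node and the nodes that share a block of lower class with that node. These sets determine the layer order of $B$. This defines $\Phi$ on the traces that occur, and we extend it arbitrarily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Let $\Ps=\rt^n_k(V)$. As $\Ps$ is not $j$-tame, there are standard $m,h\geq2$ and a $k$-coloring $\chi$ of $j$-types under which $\Lambda_j(m,h)$ does not avoid $V$. Take $a_0$ from Lemma~\ref{lem-regular} and $\Phi$ from Lemma~\ref{lem-copy}. Put $\alpha'=\max\{\gamma_0,a_0+1\}$, which is less than $\alpha$.

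Work in $\rca+\Ps+\wo(\alpha')$, and suppose that there is an infinite descending sequence below $\alpha$. By $\wo(\gamma_0)$, all its terms lie in $K_0$ for some $N$. Color each $n$-element set of indices by applying $\chi\circ\Phi$ to the trace of the corresponding terms. By $\Ps$, some infinite subsequence $\tau_0>\tau_1>\cdots$ avoids $V$.

Take $W$ and $c$ from Lemma~\ref{lem-regular}. Put $x_0=a_0$ and $c_0=c$. While $x_t>0$, let $c_{t+1}=c_tW(\tau_t)$, and let $x_{t+1}$ be the largest ordinal below $x_t$ of norm at most $c_{t+1}$. By $\wo(a_0+1)$, some $x_t$ is $0$. The path with labels $\tau_0,\dots,\tau_{t-1}$ is then $(a_0,c)$-large, so it has a $0$-regular piece. By Lemma~\ref{lem-copy}, this piece contains a copy of $\Lambda_j(m,h)$ colored according to $\chi$. That copy does not avoid $V$, which is a contradiction.
\end{proof}

\section{The classification, with examples and questions}\label{sec-final}

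Let $t_j(n)$ be the number of $j$-types of $n$-term sequences from $\Lambda_j$. The statement that every $k$-coloring of $n$-tuples omits a color on an infinite set is $j$-tame exactly when $k>t_j(n)$. This supplies the examples that we need.

\begin{Lemma}\label{lem-example}
For each $i\geq1$, there is a Ramsey-like theorem $\Ps_i$ that is not $i$-tame but is $j$-tame for every $j>i$.
\end{Lemma}

\begin{proof}
Let $n=i+2$. It suffices to show that $t_j(n)<t_i(n)$ for $j>i$, since we may then take $k=t_i(n)$. For an $n$-term sequence, $S_i$ has at most two nodes, so the $i$-tower determines the $j$-type. By Lemma~\ref{lem-compress}(iii), every $i$-tower realized in $\Lambda_j$ is realized in $\Lambda_i$.

Start with the sequence $(2,1,0)$, and apply the operation $(\eta_1,\dots,\eta_q)\mapsto(\omega^{\eta_1},\dots,\omega^{\eta_q},0)$ a total of $i-1$ times. The result is an $n$-term sequence from $\Lambda_i$ for which $S_{i-1}$ is a three-node path with only one block. This cannot happen in $\Lambda_j$, where the coefficients in the labels of $S_{i-1}$ are $0$ or $1$.
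\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that there is a standard $\alpha<\varepsilon_0$ with $\rca+\Gamma\nvdash\wo(\alpha)$, and take the least one. Since $\wo$ is provably preserved by sums and by multiplication by $\omega$, $\alpha$ is a limit of some depth $i\geq1$. By Theorem~\ref{thm-lower}, every member of $\Gamma$ is $i$-tame. So $\Gamma$ has a finite level $j\leq i$, and $\alpha\geq\omega_j(\omega)$.

Thus if $\Gamma$ has finite level $j$, then $T$ proves $\wo(\alpha)$ for all $\alpha<\omega_j(\omega)$, and hence proves all $\Pi^0_2$ theorems of $\is j$. By Theorem~\ref{thm-upper}, it proves no other $\Pi^0_2$ sentences. In particular, it does not prove the consistency of $\is j$, so it does not prove $\wo(\omega_j(\omega))$. This gives (i).

If $\Gamma$ has level $\infty$, then $T$ proves $\wo(\alpha)$ for all $\alpha<\varepsilon_0$, and hence proves all $\Pi^0_2$ theorems of $\pa$. It proves no others because $\aca$ proves $T$. This gives (ii).

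By Lemma~\ref{lem-compress}, the level of a finite $\Gamma$ is found by testing $j$-tameness for $j\leq s$, where $s\geq2$ bounds the sizes of its patterns. The set $\{\Ps_i:1\leq i<j\}$ has level $j$, and Ramsey's theorem for triples has level $\infty$. This gives (iii).
\end{proof}

Although the strengths are linearly ordered, the strength of a conjunction need not be the larger of the two strengths. The reason is that $j$-tameness is not monotone in $j$.

\begin{Proposition}
There are two Ramsey-like theorems that have, over $\rca$, the $\Pi^0_2$ consequences of $\is1$ and of $\is2$, respectively, and whose conjunction has those of $\pa$.
\end{Proposition}

\begin{proof}
The theorem $\Ps_1$ has level $2$, so it suffices to find a theorem that is $j$-tame only for $j=1$. The number $t_1(n)$ counts the linear preorders of $n-1$ points. Its values for $n=2,\dots,6$ are $1,3,13,75,541$.

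Also, $t_{j+1}(n+1)\geq2^{n-1}t_j(n)$. Indeed, a path labeled by $\eta_1>\dots>\eta_n$ from $\Lambda_j$ is the derived tree of a sequence from $\Lambda_{j+1}$. At each of $\eta_1,\dots,\eta_{n-1}$, we may choose whether the first or the last remaining term splits off, and different choices give different towers.

It follows that $t_j(3)\geq2$, $t_j(4)\geq8$, and $t_j(5)\geq64$ for all $j$. Hence $t_j(6)\geq1024$ for $j\geq2$. The statement that every $542$-coloring of $6$-tuples omits a color on an infinite set is as required.
\end{proof}

Theorem~\ref{thm-lower} yields well-orderings, and we have not derived induction axioms.

\begin{Question}
Is it true for every $j$ that $\rca+\Gamma$ proves $\Sigma^0_j$ induction whenever $\Gamma$ has level at least $j$?
\end{Question}

Patey~\cite{Patey} also considers \emph{promise} Ramsey-like theorems, in which the given coloring is assumed to avoid some patterns. Our lower bound does not apply to them, because the coloring built in its proof need not keep the promise.

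\begin{Question}
Which ordinals are the proof-theoretic ordinals of promise Ramsey-like theorems?
\end{Question}

\end{document}
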